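# Charged scalar and Dirac fields on a global monopole Reissner–Nordström–de Sitter black hole: the spectral gap and the critical charge for strong cosmic censorship

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a global monopole affects the quasinormal mode criterion $\beta<1/2$ for strong cosmic censorship on every subextremal Reissner–Nordström–de Sitter black hole. All multipoles and all mode families are included. For a massless Dirac field of charge $e$ we prove that $\beta$ approaches $\mathcal L(|eQ|\sqrt{1-\eta^2})/2\kappa_-$ when the charge is large or the monopole is strong. Here $\mathcal L$ is the explicit, strictly decreasing Lyapunov exponent of charged null orbits. If $\mathcal L(0)\le\kappa_-$, no charge or monopole gives $\beta>1/2$. Otherwise the transition lies within $O(\sqrt{1-\eta^2})$ of $|eQ|=s_c/\sqrt{1-\eta^2}$, where $s_c$ is obtained from a quartic equation. When the three horizons are close together, we obtain asymptotically sharp thresholds for both fields at every monopole strength. The scalar threshold is then independent of the monopole to leading order.

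## I. Introduction

Perturbations of a Reissner–Nordström–de Sitter (RN-dS) black hole decay exponentially, and this decay competes with the blueshift at the Cauchy horizon. The outcome is measured by the ratio $\beta$ of the quasinormal mode (QNM) gap to the surface gravity $\kappa_-$. Strong cosmic censorship (SCC) is said to be violated at the linear level when $\beta>1/2$ [2–4].

For Dirac fields, Ge et al. [3] found numerically that $\beta$ drops below $1/2$ at a critical field charge. Destounis [4] found small oscillations about $1/2$ very close to extremality. Li, Wang and Jing [1] added a global monopole and computed selected modes with Heun functions. They concluded that the monopole raises the critical Dirac charge and does not change the scalar verdict. These conclusions rest on finitely many modes and backgrounds.

Several analytic results are also available.

- The relation between eikonal damping and Lyapunov exponents is standard [7]. Gim and Gwak [8] applied it to charged null orbits near the Nariai limit.
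- Formal large-charge expansions at fixed multipole appear in [3,5,6]. Small-$\Lambda$ and near-extremal spectra were derived from Heun connection formulas in [14].
- Rigorous high-frequency asymptotics are known for neutral waves [9] and for Dirac fields of fixed charge [10]. Hintz [11] located the near-extremal modes of neutral scalars.

To locate the critical charge, one must let the charge grow with the angular eigenvalue and exclude slower modes at every real frequency. We do this here. The resulting law for the critical charge and its proof are, to our knowledge, new.

Section II sets up the equations and Section III develops the estimates. Section IV proves the results on the spectra and on SCC, and Section V discusses their scope. The Appendix proves the regularity estimate.

## II. Background geometry and field equations

### A. The line element

The background is
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+\tilde\eta^2r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3},$$
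with $\tilde\eta=\sqrt{1-\eta^2}\in(0,1]$ and potential $-Q\,dt/r$. In the variable $u=1/r$,
$$h(u):=\frac f{r^2}=-\frac\Lambda3+u^2-2Mu^3+Q^2u^4=Q^2(u-u_n)(u-u_c)(u_+-u)(u_--u).\tag{1}$$
We assume $u_n<0<u_c<u_+<u_-$. The positive roots are the cosmological, event and Cauchy horizons, with surface gravities $\kappa_j=|h'(u_j)|/2$. The factorization shows that $\kappa_+<\kappa_-$. We write
$$I=[u_c,u_+],\qquad W=\sqrt h,\qquad \kappa=\min(\kappa_+,\kappa_c),\qquad D=h\frac d{du}=\frac d{d\xi}.$$

Primes denote $u$-derivatives and $\|\cdot\|_k$ is the $C^k$ norm. Positive constants $c,C$ depend only on $(M,Q,\Lambda)$, on the number of derivatives, and on explicitly stated bounds.

### B. Equations of motion

As in [1], we consider a scalar of squared mass $2\Lambda/3$ (spin $\sigma=0$) and a massless Dirac field ($\sigma=1/2$), both of charge $e$. Put $q=eQ$, $\varpi=\omega-qu$, and
$$\lambda^2=\frac{\ell(\ell+1)}{\tilde\eta^2}+\frac13\quad(\text{scalar}),\qquad \lambda=\frac{\ell+1/2}{\tilde\eta}\in\frac{\{1,2,\dots\}}{\tilde\eta}\quad(\text{Dirac}).$$
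The radial Dirac equation of [1], with $U=R_1$, is equivalent to
$$DU=-i\varpi U+\lambda WV,\qquad DV=i\varpi V+\lambda WU.\tag{2}$$
Set $\phi=rR$ for the scalar radial function $R$, and $\phi=h^{-1/4}U$ for the Dirac field. Both satisfy
$$D^2\phi+\big[\Pi^2+h(c_\sigma h''-2i\sigma q-\lambda^2)\big]\phi=0,\qquad \Pi=\varpi-\frac{i\sigma h'}2,\qquad c_\sigma=\frac{1+2\sigma^2}{6}.\tag{3}$$

A frequency $\omega$ is a QNM if (3) has a nonzero solution such that $e^{i\int\Pi d\xi}\phi$ is smooth at $u_c$ and $e^{-i\int\Pi d\xi}\phi$ is smooth at $u_+$. We write $\gamma=-\operatorname{Im}\omega$ and define
$$\Gamma(\lambda,q)=\inf_{\rm QNMs}\gamma,\qquad \beta=\frac1{\kappa_-}\inf_\ell\Gamma(\lambda,q).$$
Throughout, statements about SCC refer to the sign of $\beta-1/2$.

Complex conjugation gives the symmetry $(\omega,q)\mapsto(-\bar\omega,-q)$. Dirac modes have $\gamma\ge0$. Indeed, $D(|U|^2-|V|^2)=-2\gamma(|U|^2+|V|^2)$, and for $\gamma<0$ a mode vanishes at both ends.

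## III. Analytic methods

### A. Charged null orbits

Up to the factor $|Q|$, $W$ is the product of $\sqrt{(u-u_n)(u-u_c)}$ and $\sqrt{(u_+-u)(u_--u)}$. The first factor is concave and increasing, and the second is concave and decreasing. Hence $W''<0$, and $W'$ decreases from $+\infty$ to $-\infty$.

A massless charged particle therefore has one circular orbit on each energy branch. The positions $v_\pm$, energies $\Omega_\pm$ and Lyapunov exponents $L(v_\pm)$ are given by
$$W'(v_\pm)=\mp\frac q\lambda,\qquad \Omega_\pm=qv_\pm\pm\lambda W(v_\pm),\qquad L^2=-W^3W''=\frac{h'^2}4-\frac{hh''}2.\tag{4}$$
Define
$$\mathcal L(s)=\min\{L(u):|W'(u)|\le s\},\qquad L_{\rm ph}=\mathcal L(0).\tag{5}$$
Thus $L_{\rm ph}$ is the Lyapunov exponent of the photon sphere.

**Lemma 1.** We have $\min_IL=\kappa$ and $\mathcal L(|q|/\lambda)=\min_\pm L(v_\pm)$. The function $\mathcal L$ decreases strictly, and $\mathcal L(s)=\kappa+O(s^{-2})$ as $s\to\infty$. If $L_{\rm ph}>\kappa_-$, then $\mathcal L=\kappa_-$ at exactly one point,
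$$s_c=\min\Big\{\frac{|h'(u)|}{2\sqrt{h(u)}}:\ u_c<u<u_+,\ L(u)^2=\kappa_-^2\Big\},\tag{6}$$
and $|\mathcal L(s)-\kappa_-|\ge c|s-s_c|$ on bounded intervals.

*Proof.* We have $L(u_j)^2=\kappa_j^2$ and $(L^2)'=-hh'''/2=6h(M-2Q^2u)$. So $L$ increases for $u<M/2Q^2$ and decreases afterwards.

The minimum of $L$ on a subinterval is thus attained at an endpoint. It decreases strictly when both endpoints move outwards. Since $|W'|=s$ means $h=h'^2/4s^2$, the endpoints in (5) lie within $O(s^{-2})$ of the horizons.

At $s=s_c$, a minimizing endpoint has $L=\kappa_-<L_{\rm ph}$. It is therefore interior and strictly past the maximum of $L$, so its value of $L$ has a negative $s$-derivative. This gives the linear bound. ∎

The sextic $L^2-\kappa_-^2$ has a double root at $u_-$, so (6) requires only the solution of a quartic.

For $u,v\in I$, introduce
$$p_v(u)=2h(v)+h'(v)(u-v),\qquad p_v(u)^2-4h(v)h(u)=(u-v)^2g(u,v).$$
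Here $g$ is a polynomial with $g(v,v)=4L(v)^2$. For interior $v$, the function $p_v/2W(v)$ is the tangent line to $W$ at $v$. Strict concavity then gives $p_v>0$ and $g>0$. When $v$ is an endpoint, $p_v\ge0$ and $g=h'(v)^2$.

Consequently $K_v(u)=(u-v)\sqrt{g(u,v)}$ is smooth on $I\times I$. It satisfies $|K_v|\le p_v$, with $K_v=-p_v$ at $u_c$ and $K_v=p_v$ at $u_+$.

**Lemma 2.** Uniformly in $u$ and $v$,
$$p_v(u)\ge c\big(|u-v|+h(u)+h(v)\big),\qquad 2K_v'-K_v\frac{h'}h\ge c\,\frac{p_v}h.\tag{7}$$

*Proof.* The first bound follows from $p_v^2\ge c(u-v)^2+4h(u)h(v)$ and $|h(u)-h(v)|\le C|u-v|$.

Differentiating $K_v^2/h=p_v^2/h-4h(v)$ gives
$$2K_v'-K_v\frac{h'}h=\frac{p_v}{h}\frac{w}{\sqrt g},\qquad w=\frac{2p_v'h-p_vh'}{u-v}.$$
It suffices to show that the polynomial $w$ is positive on $I\times I$. On the diagonal, $w=4L(v)^2$. For interior $u\neq v$, the numerator is $2W(p_v'W-p_vW')$. The last bracket tends to zero at $v$ and has derivative $-p_vW''>0$, so $w>0$. At an endpoint $u\ne v$, we have $w=-p_vh'/(u-v)>0$. ∎

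### B. A regularity estimate

Substituting $\phi=e^{i\int\Phi d\xi}y$ into (3) gives
$$hy''+(h'+2i\Phi)y'+\Big[i\Phi'+\frac{\Pi^2-\Phi^2}h+c_\sigma h''-2i\sigma q-\lambda^2\Big]y=0.\tag{8}$$
If $\Phi$ is smooth, with $\Phi=-\Pi$ at $u_c$ and $\Phi=\Pi$ at $u_+$, the QNM conditions say that $y$ is smooth on $I$.

**Lemma 3.** Let $J$ be $I$, or the interval between one horizon and a point $u_1$ kept away from both horizons. Let $y\in C^\infty(J)$ solve
$$hy''+(h'+2\vartheta+2iK)y'+(E+A)y=F.\tag{9}$$
Here $\vartheta,K$ are real functions, $E$ is a real constant, and $A$ is a complex function. Assume that $\vartheta=O(1)$ and $K,A=O(\mu)$ in every $C^k$, with $\mu\ge1$. Fix $k$ and suppose that either

(a) $\pm(2K'-Kh'/h)\ge c(\mu+|K|/h)$ for one choice of sign, or

(b) $J=I$, $\mu=1$, and $-E$ is sufficiently large.

Then there are $m$ and $C$, independent of $\mu$ and $E$, such that
$$\|y\|_k\le C\big(\|y\|_0+\mu^{-1}\|F\|_m+|y^{(m)}(u_1)|+|y^{(m+1)}(u_1)|\big).$$
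The last two terms are absent when $J=I$.

The proof is in the Appendix. It adapts the higher-order redshift commutation used for QNMs in [12]. Independence of $E$ is what allows all real frequencies to be treated at once.

### C. Reduction near a circular orbit

Suppose that $\varpi=\mu p_v-iz$, with $\mu\ge1$, $v\in I$, and $z$ in a bounded subset of $\mathbb C$. In particular $q=-\mu h'(v)$. Let $b$ be the affine function with $b(u_c)=-1$ and $b(u_+)=1$. Put
$$E=4\mu^2h(v)-\lambda^2,\qquad \nu=z+\frac{\sigma h'}2,\qquad \Phi=\mu K_v-i\nu b.$$
Equation (8) becomes $(i\mu T+R+E)y=0$, where
$$T=2K_v\partial_u+K_v'-2\nu n+2\sigma h'(v),\qquad n=\frac{p_v-K_vb}h,$$
$$R=h\partial_u^2+(h'+2\nu b)\partial_u+(\nu b)'-\nu^2\frac{1-b^2}h+c_\sigma h''.$$
All coefficients are smooth, uniformly in $v$. Moreover $n(v)=2$ and $K_v'(v)=2L(v)$.

This equation has the form (9) with $K=\mu K_v+b\operatorname{Im}z$. By (7), hypothesis (a) holds whenever
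$$|\operatorname{Im}z|\le c_0\mu h(v)\tag{10}$$
for a suitably small $c_0$. A mode satisfying (10) therefore obeys $|E|\|y\|_0\le C\mu\|y\|_2\le C\mu\|y\|_0$. Hence
$$\chi:=E/\mu=O(1).\tag{11}$$

Let $\tau(u)$ be the zeroth-order coefficient of $T-i\chi$, and set
$$\alpha=\frac{\tau(v)}{4L(v)}=\frac12-\frac z{L(v)}-\frac{i\chi}{4L(v)},\qquad \theta'=\frac\tau{2K_v}-\frac\alpha{u-v},\qquad\theta(v)=0.$$
The poles in $\theta'$ cancel. With $Y=e^\theta y$ and $\epsilon=1/(i\mu)$, the equation becomes
$$(u-v)Y'+\alpha Y=\epsilon\tilde RY,\qquad \tilde R=-\frac{1}{2\sqrt g}\,e^\theta Re^{-\theta}.\tag{12}$$
The coefficients of $\tilde R$ are uniformly smooth and analytic in $(z,\chi)$. They are real when $z$ is real and $\chi=0$.

If $\operatorname{Re}\alpha\ge-3/4$, every smooth solution of $(u-v)Y'+\alpha Y=G$ satisfies
$$\alpha Y(v)=G(v),\qquad Y(u)-Y(v)=\int_0^1t^{\alpha-1}\big[G(v+t(u-v))-G(v)\big]dt.\tag{13}$$
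In particular, $\|Y-Y(v)\|_k\le C\|G\|_k$ for $k\ge1$.

**Lemma 4.** Let $\mu$ be large and $\operatorname{Re}z\le5L(v)/4$. Suppose that $\operatorname{Im}z=0$, or that $E=0$ and (10) holds. If $\omega$ is a QNM, then
$$E=O(1),\qquad \operatorname{Im}z=O(\mu^{-1}),\qquad \operatorname{Re}z=\tfrac12L(v)+O(\mu^{-2}).$$

*Proof.* Lemma 3 gives $\|Y\|_4\le C\|Y\|_0$. Then (13) gives $\|Y-Y(v)\|_2\le C|\epsilon|\|Y\|_0$. We may therefore normalize $Y(v)=1$, so that $Y=1+O(\epsilon)$ in $C^2$. Evaluating (12) at $v$ yields
$$\alpha=\epsilon(\tilde R1)(v)+O(\epsilon^2).$$
One of $\operatorname{Im}z$ and $\chi$ vanishes, so both $z-L(v)/2$ and $\chi$ are $O(\epsilon)$. Thus $(\tilde R1)(v)$ is real up to $O(\epsilon)$. Since $\epsilon$ is imaginary, $\operatorname{Re}\alpha=O(\mu^{-2})$. ∎

**Lemma 5.** There are $B$ and $\lambda_0\ge1$ such that, if $E=0$ and $\lambda\ge\lambda_0$, a QNM exists in the disc $|\alpha|\le B/\mu$. Condition (10) holds on this disc.

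*Proof.* We have $\mu h(v)=\lambda^2/4\mu$ and $\mu\ge c\lambda$. For any $B$, a sufficiently large $\lambda_0$ therefore ensures (10) and $|\alpha|\le1/4$ on the disc. The constants below are independent of $B$.

By (7) and (10), $K\neq0$ at the horizons, so the second Frobenius exponent of (9) is nonreal there. Each horizon thus has a regular homogeneous solution, unique up to scale, and a regular particular solution for any analytic source. These can be chosen holomorphic in $\alpha$.

Suppose the disc contains no QNM. Then the two homogeneous solutions are independent. Matching gives a smooth solution, holomorphic in $\alpha$, of
$$(u-v)Y'+\alpha Y=\epsilon\tilde RY+1.$$
Lemma 3 gives $\|Y\|_3\le C(\|Y\|_0+1)$. On the boundary circle, (13) gives
$$\|Y\|_0\le \frac{C\mu}{B}\big(1+\mu^{-1}\|Y\|_3\big).$$
For large $B$ it follows that $\|Y\|_3\le C\mu/B$. Hence $|\alpha Y(v)-1|\le C/B<1$ on the circle. But $\alpha Y(v)-1=-1$ at $\alpha=0$, which contradicts the maximum principle. ∎

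## IV. Results

### A. Quasinormal spectra

Put $N=\sqrt{\lambda^2+q^2}$. The Klein interval $qI=\{qu:u\in I\}$ consists of the real frequencies for which $\varpi$ vanishes somewhere on $I$.

**Theorem 1.** Parts (i)–(iii) hold for both fields.

(i) For $\lambda\ge\lambda_0$ and all real $q$, there is for each sign a QNM with
$$\operatorname{Re}\omega=\Omega_\pm+O(N^{-1}),\qquad \gamma=\tfrac12L(v_\pm)+O(N^{-2}).\tag{14}$$

(ii) For large $N$, every QNM with $0\le\gamma\le\mathcal L(|q|/\lambda)$ and $\operatorname{Re}\omega\notin qI$ satisfies (14).

(iii) Fix $S$. For $|q|\le S\lambda$ and large $\lambda$, no QNM has $0\le\gamma\le L_{\rm ph}$ and $\operatorname{Re}\omega\in qI$, and no QNM has $\gamma<0$. Consequently
$$\Gamma(\lambda,q)=\tfrac12\mathcal L(|q|/\lambda)+O(\lambda^{-2}).\tag{15}$$

(iv) For the Dirac field with any $\lambda>0$ and $q\ne0$, no QNM has $\operatorname{Re}\omega\in qI$ and $\gamma<\kappa/2$.

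*Proof.* We first exclude modes with bounded $\omega$ and $q$ when $\lambda$ is large. Take $\Phi=\Pi b$ in (8) and $E=-\lambda^2$. Lemma 3(b) gives $\lambda^2\|y\|_0\le C\|y\|_2\le C\|y\|_0$, so $y=0$.

**(i)** Take $v=v_+$ and $\mu=\lambda/2W(v)$. Then $E=0$ and $\omega=\Omega_+-iz$. Also $N^2=\mu^2(4h+h'^2)(v)$, so $\mu$ is comparable to $N$. Lemmas 5 and 4 give the claim. The other sign follows by conjugation.

**(ii)** By conjugation, assume that $p=\operatorname{Re}\varpi>0$ on $I$. Let $\lambda_*=\min p/W$, attained at $v$. The line $p$ is tangent to $\lambda_*W$ at $v$, so $p=\mu p_v$ with $\lambda_*=2\mu W(v)$. Section III.C applies with $z=\gamma$ and $E=\lambda_*^2-\lambda^2$.

If $\mu<1$, then $\omega$ and $q$ are bounded, a case already excluded. Otherwise (11) gives $E=O(\mu)$, so $\mu$ is comparable to $N$.

The map $(\mu,v)\mapsto(4\mu^2h(v),-\mu h'(v))$ has Jacobian $16\mu^2L(v)^2$. At fixed $q$, this gives $\partial v_+/\partial\lambda^2=O(N^{-2})$. Also $\partial\Omega_+/\partial\lambda^2=W(v_+)/2\lambda=O(N^{-1})$. Since $v$ and $\operatorname{Re}\omega$ are the values of $v_+$ and $\Omega_+$ at $\lambda_*$,
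$$v-v_+=O(|E|N^{-2}),\qquad \operatorname{Re}\omega-\Omega_+=O(|E|N^{-1}).$$
In particular $\gamma\le L(v_+)\le5L(v)/4$ for large $N$. Lemma 4 now gives $E=O(1)$, and (14) follows.

**(iii)** Write $p=q(u_0-u)$ with $u_0\in I$. We may assume $|q|\ge1$, since bounded $\omega,q$ have been excluded.

Fix a small $\rho>0$. Let $u_1$ be the point nearest to $u_0$ among those at distance at least $2\rho$ from both horizons. On $J_1=[u_1-\rho,u_1+\rho]$ we have $|p|\le3S\lambda\rho$ and $h\ge c\rho$. Thus $p^2\le\lambda^2h/2$ on $J_1$ if $\rho$ is small enough.

Use $\Phi=\Pi$ on $[u_1,u_+]$ and $\Phi=-\Pi$ on $[u_c,u_1]$. Then $K=\pm p$, and
$$2K'-K\frac{h'}h=\mp q\,\frac{p_u(u_0)}{h(u)}.$$
By (7), Lemma 3(a) applies with $\mu=|q|$ and $E=-\lambda^2$. The equation also gives $\lambda^2\|y\|_0\le CS\lambda\|y\|_2$. For large $\lambda$, the norm $\|y\|_0$ is therefore bounded by the two boundary terms in Lemma 3. Reducing those derivatives with the equation, we obtain
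$$\sup_{J_1}|\phi|^2\le C\lambda^{2m+4}H(u_1),\qquad H=|D\phi|^2+\lambda^2|\phi|^2.\tag{16}$$

On $J_1$, however, (3) implies $D^2|\phi|^2\ge cH$ and $|DH|\le C\lambda H$. Move from $u_1$ in a direction in which $|\phi|^2$ is initially nondecreasing. Within a $\xi$-distance $1/\lambda$, it reaches $c\lambda^{-2}H(u_1)$. It then grows at least like $\cosh(c\lambda\xi)$. Since $H(u_1)>0$, this contradicts (16) for large $\lambda$.

It remains to exclude growing scalar modes. Such a mode decays at both ends. Multiplying (3) by $\bar\phi$ and integrating gives, for large $\lambda$,
$$\int p|\phi|^2d\xi=0,\qquad \int(p^2-\gamma^2)|\phi|^2d\xi>0.$$
So $\operatorname{Re}\omega\in qI$ and $|\gamma|<|q|(u_+-u_c)$. In particular there is no growing mode at $q=0$.

For $\gamma\le0$, modes are the zeros of the Wronskian of the two regular Frobenius solutions. This Wronskian is holomorphic in $\omega$ and continuous in $q$. As the charge varies from $0$ to $q$, its growing zeros stay bounded, and we have just shown that no zero is real. The argument principle shows that none appears.

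**(iv)** We use a bilinear identity in the spirit of Klaus and Shaw [13]. Assume $q>0$ and $0\le\gamma<\kappa/2$, and set $\psi=q(u_0-u)/W$. Then
$$D\psi=-\frac{q\,p_u(u_0)}{2W}\le0,\qquad D^2\psi=L^2\psi.$$
The quantity $(D\psi)^2-\kappa^2\psi^2$ has $\xi$-derivative $2(L^2-\kappa^2)\psi D\psi$. It decreases towards $u_0$ from either side and has a nonnegative limit there. Hence $-D\psi\ge\kappa|\psi|$.

Define
$$\mathcal J_U=\psi|U|^2-\lambda\operatorname{Im}(\bar UV),\qquad \mathcal J_V=\psi|V|^2-\lambda\operatorname{Im}(\bar UV).$$
Equation (2) gives
$$D\mathcal J_U=(D\psi-2\gamma\psi)|U|^2,\qquad D\mathcal J_V=(D\psi+2\gamma\psi)|V|^2.$$
Both currents are therefore strictly decreasing.

At $u_c$, a mode has $|U|^2=O(W^{-2\gamma/\kappa_c})$ and $|V|^2=O(W^{2-2\gamma/\kappa_c})$, so $\mathcal J_V\to0$. Likewise $\mathcal J_U\to0$ at $u_+$. Thus $\mathcal J_V<0<\mathcal J_U$.

If $u_0$ is interior, the two currents agree there, which is a contradiction. If $u_0$ is a horizon, then $\psi=O(W)$ near it. One of the strictly decreasing currents then vanishes at both ends, which is again impossible. ∎

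### B. Strong cosmic censorship

**Theorem 2.** Consider the Dirac field on any subextremal background, and put $s=|eQ|\tilde\eta$.

(i) For all $e$ and $\eta$, $\beta\le L_{\rm ph}/2\kappa_-$.

(ii) Uniformly in $e$ and $\eta$,
$$\beta=\frac{\mathcal L(s)}{2\kappa_-}+\begin{cases}O(\tilde\eta^2)&\text{for bounded }s,\\ O(s^{-2})&\text{for large }s.\end{cases}\tag{17}$$
In particular, the error tends to zero as $|e|+1/\tilde\eta\to\infty$.

(iii) If $L_{\rm ph}>\kappa_-$, there is a constant $C$ such that, for every $\eta^2\in[0,1)$,
$$\beta>\tfrac12\ \text{ if }\ |eQ|\le\frac{s_c}{\tilde\eta}-C\tilde\eta,\qquad \beta<\tfrac12\ \text{ if }\ |eQ|\ge\frac{s_c}{\tilde\eta}+C\tilde\eta.\tag{18}$$

*Proof.* Write $\lambda_k=k/\tilde\eta$ for $k=1,2,\dots$. Part (i) follows from Theorem 1(i) as $k\to\infty$. For $\eta=0$ it also follows from [10].

For bounded $s$ and small $\tilde\eta$, (15) gives $\Gamma(\lambda_k,q)=\mathcal L(s/k)/2+O(\tilde\eta^2)$, uniformly in $k$. By Lemma 1 the leading term is smallest at $k=1$. For $\tilde\eta$ bounded below, the same estimate follows from $0\le\beta\le L_{\rm ph}/2\kappa_-$.

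For large $s$, parts (ii) and (iv) of Theorem 1 give $\Gamma(\lambda_k,q)\ge\kappa/2-Cs^{-2}$ for every $k$. The first $\lambda_k\ge\lambda_0$ satisfies $|q|/\lambda_k\ge s/2\lambda_0$. For this $k$, Theorem 1(i) and Lemma 1 give $\Gamma\le\kappa/2+Cs^{-2}$. Since $\mathcal L(s)=\kappa+O(s^{-2})$, this proves (17).

Because $\kappa<\kappa_-$, we have $\beta<1/2$ for all $s$ beyond a fixed $S$. On $[0,S]$, combine (17) with the linear bound of Lemma 1. This gives (18). ∎

Theorem 2 has three consequences.

- Some choice of $(e,\eta)$ violates SCC **if and only if** $L_{\rm ph}>\kappa_-$.
- For fixed $e$, the strong-monopole limit $\tilde\eta\to0$ attains the supremum $L_{\rm ph}/2\kappa_-$ of $\beta$. When $L_{\rm ph}>\kappa_-$ and $|e|$ is large, SCC holds without the monopole and is lost at $\tilde\eta=s_c/|eQ|+O(|e|^{-3})$.
- For fixed $\eta$, including $\eta=0$, we have $\beta=\kappa/2\kappa_-+O(e^{-2})$. This proves the limit predicted formally in [3], now over all multipoles and modes.

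For the scalar field, Theorem 1(i) again gives $\beta\le L_{\rm ph}/2\kappa_-$. So if $L_{\rm ph}<\kappa_-$, SCC holds for all $e$ and $\eta$. Suppose instead that $L_{\rm ph}>\kappa_-$ and $s\le\sqrt2\,s_c-C\tilde\eta^2$. Since $\lambda\ge\sqrt2/\tilde\eta$ for $\ell\ge1$, equation (15) shows that these multipoles have $\inf\Gamma>\kappa_-/2$. The verdict is then decided by $\ell=0$, whose equation does not contain $\eta$.

When the three horizons are close together, both thresholds become sharp for every monopole strength.

**Theorem 3.** Set $M=1$, $\delta=u_+-u_c$, and $u_--u_+=t\delta$. Fix $t>0$ such that $\lim_{\delta\to0}L_{\rm ph}/\kappa_->1$; this holds for all small $t$. For small $\delta$ and every $\eta^2\in[0,1)$, we have $\beta>1/2$ below, and $\beta<1/2$ above, the windows
$$|eQ|=\frac{s_c}{\tilde\eta}\big(1+O(\delta\tilde\eta^2)\big)\quad(\text{Dirac}),\qquad |eQ|=\frac{s_c}{\sqrt3}\big(1+O(\delta)\big)\quad(\text{scalar}).$$
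The error constants do not depend on $\eta$.

*Proof.* Put $u=u_c+\delta x$ and $h=\delta^3\hat h(x)$. Equation (3) keeps its form, with
$$\hat\varpi=\varpi/\delta^2,\qquad \hat q=q/\delta,\qquad \hat\lambda=\lambda/\sqrt\delta.$$
The ratio $\beta$ is unchanged and $s_c=\sqrt\delta\,\hat s_c$.

As $\delta\to0$, $\hat h$ converges to a positive multiple of $x(1-x)(1+t-x)$. For this cubic, $\hat L^2$ is strictly decreasing and positive on $[0,1]$. As $t\to0$, its $\hat\kappa_-$ tends to zero while $\hat L_{\rm ph}$ does not.

The proof of Theorem 1 uses only that $h$ is a polynomial, positive between the horizons, with $L^2>0$ on $I$. Its constants are locally uniform in the coefficients. They are therefore uniform as $\delta\to0$, as is the linear bound in Lemma 1.

Every $\hat\lambda$ is now at least $(3\delta)^{-1/2}$, so every multipole is covered by Theorem 1. Below the window, apply (15) to all multipoles. Above it, apply Theorem 1(i) to the lowest one. That multipole has $\lambda=1/\tilde\eta$ for the Dirac field and $\lambda=1/\sqrt3$ for the scalar. In each case the relative width of the window is $O(\hat\lambda^{-2})$. ∎

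## V. Discussion and final remarks

The enhancement found numerically in [1] follows a definite law. Up to the errors in (17), the charge and the monopole enter the Dirac ratio $\beta$ only through $|eQ|\sqrt{1-\eta^2}$. The critical charge is set by the charged null orbit whose Lyapunov exponent equals $\kappa_-$.

Formula (6) can be evaluated by hand. For $M=1$, $\Lambda=0.06$ and $Q=0.999\,Q_{\max}\approx1.00984$, one finds $\kappa_-\approx0.04254$, the root $u\approx0.8614$, and $s_c\approx0.850$. The leading term $s_c/(Q\tilde\eta)$ compares with the published critical charges at this $\Lambda$ as follows.

| $Q/Q_{\max}$ | $\eta^2$ | $s_c/(Q\tilde\eta)$ | Published value |
|---|---|---|---|
| 0.999 | 0 | 0.842 | 0.8445 [1] |
| 0.999 | 0.2 | 0.941 | 0.9443 [1] |
| 0.996 | 0 | 0.557 | 0.530 [3] |

These cases have $\lambda\approx1$. We have not computed the error constants, so the theorems do not guarantee this level of agreement.

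The results have three further limits. First, the estimates do not locate thresholds at moderate $e$ and $\eta$ on a general background, such as the neutral threshold $\eta^2\approx0.131$ of [1]. Second, the constants are not uniform as $\kappa_-\to0$ with the cosmological horizon kept apart. There is thus no conflict with the oscillations seen in [4,6]. Third, we have studied the linear mode criterion, and we make no claim about nonlinear extendibility of the metric.

## Appendix: Proof of Lemma 3

Write $y_j=y^{(j)}$. Differentiating (9) $m$ times gives
$$hy_m''+(h'+2\Psi)y_m'+(E+A_m)y_m=G_m,\qquad \Psi=\frac m2h'+\vartheta+iK.$$
Here
$$A_m=O(\mu),\qquad \operatorname{Im}A_m=2mK'+\operatorname{Im}A,\qquad |G_m|\le|F^{(m)}|+C\mu\sum_{j<m}|y_j|.$$
The constant $E$ does not enter $G_m$. The function $Z=e^{\int\Psi d\xi}y_m$ satisfies
$$D^2Z=(\Psi^2+D\Psi-hE-hA_m)Z+he^{\int\Psi d\xi}G_m.\tag{A1}$$

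We have $|Z|^2=\varrho|y_m|^2$ with $\varrho=h^me^{2\int\vartheta d\xi}$. Near each horizon, $\varrho$ is comparable to $h^{m+a}$, where $|a|\le a_0$ independently of $m$. Multiply (A1) by $\bar Z$ and integrate in $\xi$. For $m>a_0$ the horizon terms vanish.

In case (a), take imaginary parts. The constant $E$ drops out, and the coefficient of $\varrho|y_m|^2du$ is
$$m\Big(2K'-K\frac{h'}h\Big)-\frac{2\vartheta K}h-K'+\operatorname{Im}A.$$
For large $m$ this has a fixed sign and modulus at least $\mu$. The boundary term at $u_1$ is at most $C\mu(|y_m|^2+|y_{m+1}|^2)(u_1)$.

In case (b), take real parts. For large $m$, $\operatorname{Re}\Psi^2\ge0$ near the horizons. Hence $\operatorname{Re}(\Psi^2+D\Psi-hA_m)\ge-Ch$ on $I$, and the term $-hE$ dominates.

In either case, Cauchy–Schwarz gives
$$X^2:=\int_J\varrho|y_m|^2du\le C\sum_{j<m}\int_J\varrho|y_j|^2du+C\mathcal E^2,\tag{A2}$$
where $\mathcal E=\mu^{-1}\|F\|_m+|y_m(u_1)|+|y_{m+1}(u_1)|$.

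Let $x$ be the distance to a horizon and fix a small $x_0$. Hardy's inequality states that, for smooth $\zeta$ and $d\ge2$,
$$\int_0^{x_0}x^{d-2}|\zeta|^2dx\le C\int_0^{x_0}x^d|\zeta'|^2dx+C|\zeta(x_0)|^2.$$
Take $m\ge2k+4+a_0$. Iterate this inequality, bounding the values at $x_0$ by interior interpolation. This gives
$$\sum_{j<m}\int_J\varrho h^{-2}|y_j|^2du+\|y\|_{H^{k+1}(J)}^2\le C(X^2+\|y\|_0^2).\tag{A3}$$

Within distance $\varepsilon$ of the horizons, (A3) bounds the sum in (A2) by $C\varepsilon^2(X^2+\|y\|_0^2)$. On the rest of $J$, ordinary interpolation bounds it by $\varepsilon^2X^2+C_\varepsilon\|y\|_0^2$. For small $\varepsilon$ we absorb the terms in $X^2$ and obtain $X\le C(\|y\|_0+\mathcal E)$. Equation (A3) and the embedding $H^{k+1}\subset C^k$ complete the proof. ∎
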